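\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\p}{\mathfrak p}
\newcommand{\pb}{{\bar{\mathfrak p}}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
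\newcommand{\har}{\Phi^{\mathrm{har}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Bianchi Stark--Heegner cycles over genus fields]{The rationality of base-change Bianchi Stark--Heegner cycles over genus fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be the base change of a newform $f$ of even weight to an imaginary quadratic field $F$. We study the Stark--Heegner cycles of $\cF$ twisted by a quadratic ring class character of a quadratic extension $K/F$. Under a Heegner hypothesis, we prove that their $p$-adic Abel--Jacobi images, summed over the embeddings of $F_\p$, are those of algebraic cycles with coefficients in the Hecke field of $f$. Venkat proved this for the trivial character, conditionally on a central $L$-value being a square. When $p$ splits in $F$ there is only one embedding, and we obtain the algebraicity of the corresponding Stark--Heegner points.
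\end{abstract}

\maketitle

\section{Introduction}

When a self-dual motivic $L$-function has sign $-1$, one expects an algebraic cycle to account for its central zero. Complex multiplication supplies such cycles over ring class fields of imaginary quadratic fields. Darmon \cite{Dar01} proposed a $p$-adic substitute over real quadratic fields. Trifkovi\'c \cite{Tri06} adapted it to elliptic curves over imaginary quadratic fields, and Venkat and Williams \cite{VW21} extended it to Bianchi forms of even weight. The resulting classes are local by construction and conjecturally global. Venkat \cite{Ven21} treated the trivial character for base-change forms, under several further assumptions. We remove those assumptions and pass to genus characters.

\subsection{Set-up}
Fix a prime $p$ and embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. Let $\Fr$ be a Frobenius element in the resulting decomposition group, and let $L/\Q_p$ be a sufficiently large finite extension.

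Let $f\in S_{k_0+2}(\Gamma_0(N))$ be a newform, with $k_0\ge0$ even, $N=pM$ and $p\nmid M$. Put $\omega_p=a_p(f)p^{-k_0/2}=\pm1$. Let $F$ be an imaginary quadratic field of discriminant $D_F$ prime to $N$, of any class number, and let $\cF$ be the base change of $f$ to $F$. Let $\p$ be the distinguished prime above $p$, and put $d=[F_\p:\Q_p]$. Let $K/F$ be a quadratic extension satisfying
\begin{quote}
\textbf{(SH-Hyp)} $\p$ is inert in $K$, and the other primes dividing $N\cO_F$ split in $K$.
\end{quote}
Ring class characters are always taken to be trivial on the id\`eles of the base field.

A ring class character $\chi$ of $K$ of conductor prime to $N$ cuts out a field $H_\chi$ and determines a Stark--Heegner cycle. We write $\SH(\chi)\in L$ for its Abel--Jacobi image, summed over the $d$ embeddings of $F_\p$ and evaluated on a $\Q(f)$-rational harmonic modular symbol (Definition~\ref{def:SH}). The conjectures \cite[Conjecture 6.8]{VW21} and \cite[Conjecture 1.1]{Ven21} predict that it comes from the $\chi$-part of the Selmer group over $H_\chi$.

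Suppose that $\chi^2=1$. Then $\Ind_K^F\chi=\chi_1\oplus\chi_2$, where $\chi_i$ is the character of $F(\sqrt{\beta_i})/F$ for some $\beta_i\in F^\times$. The $\chi_i$ are unramified at $N$, and we order them so that
\[
\chi_1(\p)=\omega_p^d=-\chi_2(\p).
\]
We attach to $\chi$ the imaginary quadratic field
\[
F_1=\Q\Big(\sqrt{D_F\,\Nm_{F/\Q}\beta_1}\Big),
\]
and impose the Heegner hypothesis on $F_1$ instead of $F$:
\begin{quote}
\textbf{(Heeg-Hyp$_\chi$)} $p$ is inert in $F_1$, and $M=M^+M^-$, where the primes dividing $M^+$ split in $F_1$ and $M^-$ is a square-free product of an odd number of primes inert in $F_1$.
\end{quote}
If $p$ is inert in $F$, it is automatically inert in $F_1$. If moreover $M$ is square-free, the hypothesis says just that $L(\cF,\chi_1,s)$ has sign $-1$.

\subsection{Main results}
Consider the motive of forms of weight $k_0+2$ on the Shimura curve of discriminant $pM^-$ and level $M^+$ \cite{IS03}. Let $\CH(H)$ be its Chow group of null-homologous cycles of codimension $k_0/2+1$ over $H$, with $\Q$-coefficients. Let $\mathrm{cl}_f$ be the $f$-part of the \'etale Abel--Jacobi map. Let $\log_f$ be the Bloch--Kato logarithm of $\mathrm{cl}_f$, evaluated on a rationally normalized rigid analytic form (\S\ref{ss:Heegner}). Its sum over the embeddings of $F_\p$ is
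\[
\Log(y)=\sum_{i=0}^{d-1}\omega_p^i\log_f(\Fr^iy).
\]

\begin{theorem}\label{thm:main}
Let $\chi^2=1$, and assume \emph{(SH-Hyp)} and \emph{(Heeg-Hyp$_\chi$)}. There are a cycle $\cY\in\CH(F(\sqrt{\beta_1}))$, on which $G_F$ acts through $\chi_1$, and a scalar $s_\chi\in\Q(f)$ such that
\[
\SH(\chi)=s_\chi\Log(\cY).
\]
The cycle $\cY$ depends on $\chi_1$ but not on $K$. The scalar $s_\chi$ is non-zero if and only if $L(\cF,\chi_2,k_0/2+1)\neq0$.
\end{theorem}

Write $\bar\chi_1$ for the conjugate of $\chi_1$ under $\mathrm{Gal}(F/\Q)$.

\begin{corollary}\label{cor:Selmer}
Under the same hypotheses, $\SH(\chi)$ is the sum over the embeddings of $F_\p$ of the logarithms of the global class
\[
s_\chi\,\mathrm{cl}_f(\cY)\in\mathrm{Sel}_{\mathrm{st}}\big(H_\chi,V_p(\cF)(k_0/2+1)\big)^\chi .
\]
If $p$ splits in $F$, then \cite[Conjecture 6.8(iii)]{VW21} holds for $\chi$. If $p$ is inert, then \cite[Conjecture 1.1]{Ven21} holds for $\chi$ for at least one choice of the embedding of $F_\p$ used to state it, and for both choices if $\chi_1=\bar\chi_1$.
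\end{corollary}

These conjectures have $p$-adic coefficients and are insensitive to scalars. Theorem~\ref{thm:main} is stronger, since $s_\chi$ lies in $\Q(f)$.

\begin{corollary}\label{cor:points}
Suppose in addition that $f$ belongs to an elliptic curve $E/\Q$ and that $F$ has class number one. Let $P_\chi\in E(K_\p)\otimes\Q$ be the $\chi$-twisted Stark--Heegner point of \cite{Tri06,VW21}. There is a point $Q\in(E(H_\chi)\otimes\Q)^\chi$ with the following properties.
\begin{enumerate}
\item If $p$ splits in $F$, then $P_\chi=Q$. This point is non-zero if and only if $L'(E/K,\chi,1)\ne0$.
\item If $p$ is inert in $F$, then $(1+\omega_p\Fr)P_\chi=(1+\omega_p\Fr)Q$. When $\chi_1\neq\bar\chi_1$, this point is non-zero if and only if $L'(E/K,\chi,1)\neq0$.
\end{enumerate}
\end{corollary}

For example, take $E=X_0(15)$, $F=\Q(i)$, $\p=(2-i)$, $K=F(\sqrt{2+3i})$ and $H_\chi=K(\sqrt2)$. Then $\beta_1=3-2i$, and $P_\chi$ is a rational combination of Heegner points for $\Q(\sqrt{-13})$.

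The proof rests on two observations. First, $\Ind_F^\Q\chi_i$ is also induced from a ring class character, of order dividing four, of an imaginary quadratic field $F_i$ which is usually different from $F$. So both factors of $L(\cF/K,\chi,s)$ are governed by toric periods on one definite quaternion algebra over $\Q$. Second, comparison with an auxiliary pair of characters cancels all periods. This gives a factorization of \emph{square-root} $p$-adic $L$-functions with a rational constant (Theorem~\ref{thm:factor}), which we then differentiate.

\subsection{Comparison to relevant literature}
The closest result is the main theorem of \cite{Ven21}. There $\chi=1$ and $p$ is inert, so that $F_1=F$. That paper also assumes that
\begin{itemize}
\item $F$ has class number one, $N$ is square-free and $\omega_p=1$;
\item $L(\cF,\chi_2,k_0/2+1)\ne0$, and a normalization of this value is a square in the Hecke field;
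\item the Atkin--Lehner sign of $\cF$ at $M$ is $(-1)^{(k_0+2)/2}$.
\end{itemize}
None of these is needed here. The last condition amounts to $4\mid k_0$, because the sign in question is $-1$. It stems from the formula $P_{\Psi^\theta}=-P_\Psi$ of \cite{Ven21}. Since $P_\Psi$ is a product of two quadratic forms which both change sign, one has in fact $P_{\Psi^\theta}=P_\Psi$.

For $f$, $F$ and $K$ as in \cite{Ven21}, our theorem covers the quadratic ring class characters with $\chi_1(M\cO_F)=1$. They form a subgroup of index at most two. The application to elliptic curves in \cite{Ven21} assumes finiteness of a Tate--Shafarevich group, which Corollary~\ref{cor:points} does not.

The strategy of differentiating a factorization in the weight is due to Bertolini and Darmon \cite{BD07,BD09}, whose theorem over real quadratic fields has the analogous sign condition. Seveso \cite{Sev12,Sev14} extended it to higher weight. Squareness questions in that setting are studied in \cite{Mok18,BM25}. Our use of principal series in families follows Gehrmann--Rosso \cite{GR22} and Hern\'andez--Molina \cite{HM22}. Proposition~\ref{prop:GZ} is a version of derivative formulas in \cite{BD09,Sev14,Ven21,HM22}, and we reprove it. That a representation with dihedral image of order eight is induced from three quadratic fields is classical, and goes back to Hecke.

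We do not prove the conjectures in full. The remaining cases are listed in \S\ref{sec:end}.

\section{Review of Stark--Heegner cycles}

We treat two cases together.
\begin{itemize}
\item \emph{Bianchi case:} $\sF=F$, $B=M_2(F)$, $\mathcal R$ is the Eichler order of level $M\cO_F$, and $\Delta_0=\mathrm{Div}^0\PP^1(F)$.
\item \emph{Definite case:} $\sF=\Q$, $B$ is the definite quaternion algebra of discriminant $M^-$, $\mathcal R$ is an Eichler order of level $M^+$, and $\Delta_0=\Z$. Here $\p$ means $p$.
\end{itemize}
Terms involving a second prime $\pb$ above $p$ are to be omitted when $\sF$ has no such prime.

\subsection{Modular symbols}
Let $G=B^\times/\sF^\times$, and let $U=U^pU_p\subset G(\A_f)$ be the image of $\widehat{\mathcal R}^\times$. Put $\sF_p=\sF\otimes\Q_p$ and $\cO_p=\cO_\sF\otimes\Z_p$. Identify $\mathcal R\otimes\Z_p$ with $M_2(\cO_p)$, and set $G_p=\mathrm{PGL}_2(\sF_p)$. Let $\mathrm{Iw}\subset U_p$ be the stabilizer of $\cO_p\subset\PP^1(\sF_p)$. Write $\Nm$ for the norm from $\sF$ to $\Q$ or from $\sF_p$ to $\Q_p$. For $v\mid p$ put $d_v=[\sF_v:\Q_p]$.

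Let $\mathscr N$ be the set of $X\in M_2(\sF_p)$ whose components $X_v$ are all non-zero and nilpotent. Such an element has the form
\begin{equation}\label{eq:X}
X=z\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix},
\end{equation}
and $X\mapsto x/y$ identifies $\mathscr N/\sF_p^\times$ with $\PP^1(\sF_p)$. Let $X_\tau$ be the matrix with $(x,y,z)=(\tau,1,1)$.

For an affinoid $L$-algebra $R$ and a locally analytic character $\delta:\Q_p^\times\to R^\times$, put
\[
I(\delta)=\{h:\mathscr N\to R\text{ locally analytic}:\ h(zX)=\delta(\Nm z)h(X)\},\qquad (gh)(X)=h(g^{-1}Xg).
\]
Put $\langle X,Y\rangle=\frac12\mathrm{tr}(XY)$. For $j\in B$ of trace zero, put $P_j(X)=\Nm\langle X,j\rangle$. For even $k\ge 0$, the $\Q$-span $V_k$ of the $P_j^{k/2}$ is a rational model of $\mathrm{Sym}^k$, respectively $\mathrm{Sym}^k\otimes\overline{\mathrm{Sym}}^k$, with trivial central character.

A \emph{classical symbol} of weight $k$ and level $U'$ is a $G(\sF)$-invariant bilinear form on $(\Delta_0\otimes\Z[G(\A_f)/U'])\times V_k$. By Eichler--Shimura--Harder, respectively Jacquet--Langlands, the eigensystem of $\cF$, respectively $f$, has a one-dimensional generalized eigenspace in level $U^p\mathrm{Iw}$. Fix a $\Q(f)$-valued generator $\phi_{k_0}$.

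Put
\[
\mathcal X=\Delta_0\otimes\Z[G(\A_f^p)/U^p],\qquad \nu(g)=\omega_p^{\ord_p\Nm\det g_p}.
\]
For a $G_p$-module $\Pi$, a \emph{$\Pi$-symbol} is a bilinear form $\Phi$ on $\mathcal X\times\Pi$ such that
\[
\Phi(\gamma c,\gamma h)=\nu(\gamma)\Phi(c,h)\qquad(\gamma\in G(\sF)).
\]
For $\Pi=I(\delta)$ we take it to be $R$-valued, and continuous and $R$-linear in $h$. The Hecke operators prime to $N$ and the Atkin--Lehner involution $W_M$ act through $\mathcal X$.

Let $\mathcal A\subset I(\delta)$ consist of the functions supported over $\cO_p$. We regard them as functions on $\cO_p$ through $x\mapsto h(X_x)$. The continuous dual $\mathbb D(\delta)$ of $\mathcal A$ is the usual module of locally analytic distributions.

\begin{lemma}\label{lem:tree}
The formula $\Psi(D\otimes g)(h)=\nu(g)\Phi(D\otimes g^p,g_ph)$ identifies $I(\delta)$-symbols $\Phi$ with $\mathbb D(\delta)$-valued overconvergent symbols $\Psi$ of level $U^p\mathrm{Iw}$ such that $U_v\Psi=(\omega_p\delta(p))^{d_v}\Psi$ for all $v\mid p$.
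\end{lemma}

\begin{proof}
The translate $g\mathcal A$ consists of the functions supported over the product of balls $g\cO_p$. These translates span $I(\delta)$. Any finite set of balls has a common refinement by repeated subdivision. Hence the relations among the translates are generated by the action of $\mathrm{Iw}$ and by the subdivision relations
\[
h=\delta(p)^{-d_v}\sum_{a\bmod v}\begin{pmatrix}p&a\\0&1\end{pmatrix}_{\!v}h_a\qquad(h\in\mathcal A),
\]
where $h_a$ is obtained from $h$ by the substitution $x_v\mapsto a+px_v$. The form defined by $\Psi$ respects these relations exactly when $\Psi$ has the stated eigenvalues.
\end{proof}

The $U_v$-slope of $\phi_{k_0}$ is $d_vk_0/2<k_0+1$. By the control theorem (\cite{Wil17}, \cite[\S2]{BSW21}, \cite{BDI10}), specialization from overconvergent to classical symbols is an isomorphism on its generalized eigenspace. So there is a unique $I(z^{k_0/2})$-eigensymbol $\har$, the \emph{harmonic symbol}, with
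\begin{equation}\label{eq:har}
\nu(g)\har(D\otimes g^p,P\cdot\one_{g_p\cO_p})=\phi_{k_0}(D\otimes g,P).
\end{equation}
It satisfies
\begin{equation}\label{eq:kill}
\har(c,h)=0\quad\text{if $h$ is polynomial in $X_\p$}.
\end{equation}
Indeed, the restriction of $\har$ to such functions has level prime to $\p$. Its classical specialization vanishes because $\phi_{k_0}$ is new at $\p$. If $\pb$ is present, the control theorem in the variable $X_\pb$ \cite[\S6]{Wil17} shows that the whole restriction vanishes.

\subsection{The $\p$-adic Abel--Jacobi map}
Let $\mathcal L$ be the $\mathcal L$-invariant of $f$, and let $\log_{\mathcal L}$ be the branch of the logarithm with $\log_{\mathcal L}p=-\mathcal L$. Let $\sK_\p$ be the unramified quadratic extension of $\sF_\p$, and put $\mathcal H=\sK_\p\smallsetminus\sF_\p$. Extend each embedding $\sigma:\sF_\p\to L$ to $\sK_\p$, and put $\ell=\sum_\sigma\log_{\mathcal L}\circ\,\sigma$. Let $\mathcal V\subset I(z^{k_0/2})$ consist of the functions that are polynomial in $X_\p$ and locally polynomial in $X_\pb$.

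The \emph{Abel--Jacobi map} is the $(\mathrm{Div}\,\mathcal H\otimes\mathcal V)$-symbol $\AJ$ which has the Hecke eigenvalues of $\har$ and satisfies
\begin{equation}\label{eq:AJ}
\AJ\big(c,(\tau_2-\tau_1)\otimes h\big)=\har\Big(c,\ h\cdot\ell\Big(\frac{x_\p-\tau_2y_\p}{x_\p-\tau_1y_\p}\Big)\Big).
\end{equation}
Two such maps differ by a $\mathcal V$-eigensymbol. That symbol is classical of level prime to $\p$, hence zero. Existence is proved in Lemma~\ref{lem:AJ}.

\subsection{Stark--Heegner cycles}
A \emph{toric datum} $(\sK,\psi,j)$ consists of the following.
\begin{itemize}
\item A quadratic field extension $\sK/\sF$ which is unramified at $N$, embeds in $B$, and is split at the primes dividing the level of $\mathcal R$.
\item A ring class character $\psi$ of $\sK$ whose conductor $\fc$ is prime to $N$.
\item An element $j\in\sK$ of trace zero such that $j^2$ is a unit at $p$.
\end{itemize}
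By local embedding theory and weak approximation, we can fix an embedding $\sK\subset B$ and $g\in G(\A_f^p)$ with $\widehat\sK\cap g\widehat{\mathcal R}g^{-1}=\widehat\cO_\fc$. Let $T=\sK^\times/\sF^\times$, let $U_T\subset T(\A_f)$ be the image of $\widehat\cO_\fc^\times$, and put $\Gamma_T=T(\sF)\cap U_T$.

In the Bianchi case $\Gamma_T$ has rank one. Choose $\gamma\in\Gamma_T$ of infinite order and a cusp $r$, and put $D=\gamma r-r$ and $m=[\Gamma_T:\gamma^\Z]$. In the definite case put $D=1$ and $m=\#\Gamma_T$.

For a $\Pi$-symbol $\Phi$ and a vector $h\in\Pi$ fixed by the $p$-component of $U_T$, define
\[
\Lambda_\psi(\Phi,h)=\sum_{t\in T(\sF)\backslash T(\A_f)/U_T}\psi\nu(t)\,\Phi(D\otimes t^pg,\ t_ph).
\]
Each term is independent of $r$, because $\gamma$ fixes $t^pgU^p$ and $t_ph$. It follows that each term is independent of the representative $t$. A change of variable gives
\begin{equation}\label{eq:equiv}
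\Lambda_\psi(\Phi,th)=\psi\nu(t)^{-1}\Lambda_\psi(\Phi,h)\qquad(t\in T(\sF_p)).
\end{equation}

Let $S$ be the set of $v\mid p$ that split in $\sK$. For $v\in S$ choose a basis of $\cO_v^2$ diagonalizing $T$. In this basis put $\theta_v=\mathrm{diag}(p,1)$ and $n_v(X)=\ord_v(x/y)$. Define
\begin{equation}\label{eq:ones}
\xi_v=\psi\nu(\theta_v),\qquad \one^+=\prod_{v\in S}\one_{n_v\ge0},\qquad
\one^0=\prod_{v\in S}\one_{n_v=0}=\prod_{v\in S}(1-\theta_v)\,\one^+ .
\end{equation}
If $\p$ is inert in $\sK$, let $\tau,\tau'\in\mathcal H$ be the fixed points of $T(\sF_\p)$.

\begin{definition}\label{def:SH}
For the Bianchi datum $(K,\chi,j)$, put
\[
\SH(\chi)=\Lambda_\chi(\AJ,\ \tau\otimes P_j^{k_0/2}\one^+).
\]
\end{definition}

Suppose that $F$ has class number one. By strong approximation, the terms of this sum correspond to the classes of oriented optimal embeddings $\Psi$. They are the values of $\AJ$ on the cycles $(\gamma_\Psi r-r)\otimes\tau_\Psi\otimes P_\Psi^{k_0/2}$, and $\one^+$ is the level structure at $\pb$. By \cite[Theorem 6.5]{VW21}, these values do not depend on the extension of \eqref{eq:AJ} to divisors of non-zero degree. Thus, for $\chi^2=1$ and up to $\Q^\times$, $\SH(\chi)$ is
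\[
\Nm(\mathcal D_{K/F})^{k_0/4}\log\Phi^{\mathrm{AJ}}(\mathrm D_\chi)(\har_\cF)
\]
in the notation of \cite{Ven21}.

\begin{lemma}\label{lem:sym}
There are $t_0\in T(\A_f)$ and $u\in U_p$, with $uju^{-1}=-j$, which have the following properties.
\begin{enumerate}
\item If $W_M\Phi=\omega\Phi$, then $\Lambda_\psi(\Phi,h)=\mp\omega\,\psi(t_0)\Lambda_{\psi^{-1}}(\Phi,uh)$, with the upper sign in the Bianchi case.
\item If $\eta$ is a Hecke character of $\sF$ with $\eta^2=1$, unramified at $M$, then
\[
\eta(\Nm_{\sK/\sF}t_0)=\eta_\infty(-1)\,\eta(M\cO_\sF).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $J\in B^\times$ inducing the non-trivial automorphism of $\sK$. We construct local elements $w_v$ inducing the same automorphism.

If $v\nmid M$, then $g_v\mathcal R_vg_v^{-1}\cong\mathrm{End}(\cO_{\fc,v})$, because proper ideals of a local quadratic order are principal. Let $w_v$ be the conjugation of $\cO_{\fc,v}$. It is a unit of reduced norm $-1$.

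If $v\mid M$, let $w_v$ be an Atkin--Lehner element of $g_v\mathcal R_vg_v^{-1}$ that anticommutes with $j$. It is antidiagonal when $v$ splits, and a uniformizer of $B_v$ when $v\mid M^-$ in the definite case. Its reduced norm has valuation $\ord_vM$.

Then $t_0=Jw^{-1}$ centralizes $\sK$, so it lies in $\widehat\sK^\times$. The finite part of $\eta$ is trivial on the reduced norm of $J$, since either $\sF$ is imaginary or that norm is positive. This gives (2).

Put $u=w_p$, and apply the equivariance of $\Phi$ under $J$ to the term indexed by $t$. We have
\[
Jt^pg\in(t^{-1}t_0)^pg\,W_MU^p,\qquad Jt_ph=(t^{-1}t_0)_p\,uh,\qquad\nu(J)=\nu(t_0).
\]
In the Bianchi case, moreover, $JD=-(\gamma r'-r')$ with $r'=\gamma^{-1}Jr$. The substitution $t\mapsto t^{-1}t_0$ gives (1).
\end{proof}

The element $u$ fixes $\one^0$, exchanges $\tau$ and $\tau'$, and multiplies $P_j$ by $\Nm(-1)$.

\section{Families of modular symbols}

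Let $R$ be the affinoid algebra of a small disc around $k_0$, with coordinate $\kappa$, and put $\epsilon=\kappa-k_0$. We shrink the disc when necessary. A \emph{classical weight} is an integer $k>k_0$ in the disc with $k\equiv k_0\bmod 4(p-1)$. At such a weight, the Coleman family through $f$ \cite{Col97} specializes to a $p$-stabilization of a newform $f_k$ of weight $k+2$ and level $M$. Let $\cF_k$ be the base change of $f_k$. Let $\phi_k$ be the corresponding classical symbol of level $U$, scaled to take values in the totally real field $\Q(f_k)$.

Let $a_p(\kappa)\in R^\times$ be the $U_p$-eigenvalue of the family. Define $\delta:\Q_p^\times\to R^\times$ by
\[
\delta(p)=\omega_pa_p(\kappa),\qquad\delta(z)=z^{k_0/2}\exp(\tfrac\epsilon2\log z)\quad(z\in\Z_p^\times).
\]
Since $\mathcal L=-2a_p'(k_0)/a_p(k_0)$ \cite{BDI10}, we have
\begin{equation}\label{eq:delta}
\delta(z)\equiv z^{k_0/2}(1+\tfrac\epsilon2\log_{\mathcal L}z)\pmod{\epsilon^2}.
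\end{equation}
At a classical weight, $\delta$ specializes to $z^{k/2}\alpha_k^{\ord z}$, where $\alpha_k=\omega_pa_p(k)p^{-k/2}$ has negative valuation. Define the $U_p$-invariant function
\[
h_k(X)=\prod_{v\mid p}\alpha_k^{d_v\ord_vX},
\]
where $\ord_vX$ is the least valuation of an entry of $X_v$.

\begin{proposition}\label{prop:family}
There is an $I(\delta)$-symbol $\Phi$, an eigenvector for $W_M$ and the Hecke operators prime to $N$, whose specialization at $k_0$ is $\har$. At each classical weight $k$, its specialization $\Phi_k$ satisfies
\[
\nu(g)\Phi_k(D\otimes g^p,P\cdot g_ph_k)=C(k)\,\phi_k(D\otimes g,P)
\]
for a scalar $C(k)$.
\end{proposition}

\begin{proof}
Compare \cite{BDI10,BSW21}. Let $\mathbf M$ be the module of $\mathbb D(\delta)$-valued symbols of slope at most $k_0$. It is an $H^1_c$ in the Bianchi case and an $H^0$ in the definite case. Let $\mathbf M'$ be the corresponding cohomology group in the next degree. Both are finite over $R$ \cite{Han17}. After shrinking, we may replace both by their direct summands belonging to the connected component of the Hecke algebra through the eigensystem of $\phi_{k_0}$.

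The module $\mathbf M$ is torsion-free. If $\mathbf M_k$ denotes its analogue in weight $k$, there are exact sequences
\[
0\to\mathbf M/(\kappa-k)\mathbf M\to\mathbf M_k\to\mathbf M'[\kappa-k]\to0 .
\]
By the control theorem, $\dim\mathbf M_{k_0}=1$ and $\mathbf M_k\ne0$ for every classical weight $k$. The last term vanishes for all but finitely many $k$. So, after shrinking again, $\mathbf M$ is free of rank one, and its eigenvalues are those of the family.

Apply Lemma~\ref{lem:tree} to a suitably scaled generator. The left side of the asserted identity is then a classical symbol of level $U$ with the eigenvalues of $\phi_k$. By multiplicity one it is a multiple of $\phi_k$.
\end{proof}

\begin{lemma}\label{lem:AJ}
Let $\lambda$ be a locally analytic function of $X_\pb$ with $\lambda(zX_\pb)=\lambda(X_\pb)+\log_{\mathcal L}z$. For $\tau\in\mathcal H$ and $h\in\mathcal V$, put
\[
\tilde h_\tau=h\cdot\big(1+\tfrac\epsilon2\,\ell\langle X_\p,X_\tau\rangle+\tfrac\epsilon2\,\lambda(X_\pb)\big)\in I(\delta)/\epsilon^2 .
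\]
Then $\Phi(c,\tilde h_\tau)\equiv\epsilon\,\AJ(c,\tau\otimes h)\pmod{\epsilon^2}$.
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:X} we have $\langle X,X_\tau\rangle=-\frac z2(x-\tau y)^2\neq0$. By \eqref{eq:delta}, $\tilde h_\tau$ has the required homogeneity. By \eqref{eq:kill}, $\Phi(c,\tilde h_\tau)\equiv\epsilon A(c,\tau\otimes h)$ for some scalar $A(c,\tau\otimes h)$.

Rescaling $X_\tau$ or changing $\lambda$ alters $\tilde h_\tau$ by $\epsilon$ times a function which is polynomial in $X_\p$. By \eqref{eq:kill} this leaves $A$ unchanged. Since $gX_\tau g^{-1}$ is a multiple of $X_{g\tau}$, it follows that $A$ is a symbol. It has the same eigenvalues as $\har$, including for $W_M$. Subtracting the formulas for $\tau_2$ and $\tau_1$ gives \eqref{eq:AJ}. Hence $A=\AJ$.
\end{proof}

\section{$p$-adic $L$-functions}

\subsection{Square-root $p$-adic $L$-functions}
Let $(\sK,\psi,j)$ be a toric datum. For $v\mid p$ we have
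\begin{equation}\label{eq:ord}
\ord_v\langle X,j\rangle=\ord_vX+\begin{cases}|n_v(X)|&v\in S,\\0&v\notin S.\end{cases}
\end{equation}
To see this, write $\cO_{\sK,v}=\cO_v[\vartheta]$ and take $e=(x,y)$ primitive in \eqref{eq:X}. Then $j$ is a unit times $2\vartheta-\mathrm{tr}\,\vartheta$, so $\langle X,j\rangle$ is a unit times $z\det(e,\vartheta e)$. The determinant is a unit if $v$ is inert, and a unit times $xy$ if $v$ splits.

In particular $P_j$ does not vanish on the support of $\one^0$, and we may define
\[
\sL(\sK,\psi)=\Lambda_\psi\big(\Phi,\ \delta(P_j)\one^0\big)\in R .
\]
For a classical weight $k$, put
\[
\mathrm{Per}_k(\sK,\psi)=\sum_t\psi(t)\,\phi_k(D\otimes tg,P_j^{k/2}).
\]

\begin{proposition}\label{prop:interp}
For a classical weight $k$, with $a_v=\alpha_k^{d_v}$, we have
\[
\sL(\sK,\psi)(k)=C(k)\prod_{v\in S}\frac{(1-a_v^{-1}\xi_v)(1-a_v^{-1}\xi_v^{-1})}{1-a_v^{-2}}\cdot\mathrm{Per}_k(\sK,\psi).
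\]
Moreover,
\[
\sL(\sK,\psi)(k_0)=\prod_{v\in S}(1-\xi_v^{-1})\cdot\Lambda_\psi(\har,P_j^{k_0/2}\one^+).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ord}, $\delta(P_j)\one^0$ specializes to $P_j^{k/2}h_k\one^0$. For $v\in S$, the $v$-factor of $h_k$ is the product of the $\theta_v$-invariant function $a_v^{\ord_v\langle X,j\rangle}$ with $a_v^{-|n_v|}$. The element $\theta_v$ shifts $n_v$ by one, and
\[
(1+a^{-2})a^{-|n|}-a^{-1}\big(a^{-|n+1|}+a^{-|n-1|}\big)=(1-a^{-2})\one_{n=0}.
\]
Hence
\[
(1-a_v^{-1}\theta_v)(1-a_v^{-1}\theta_v^{-1})h_k=(1-a_v^{-2})h_k\one_{n_v=0}.
\]
The first formula now follows from \eqref{eq:equiv} and Proposition~\ref{prop:family}. The second follows from \eqref{eq:equiv} and \eqref{eq:ones}.
\end{proof}

The next result is deduced from Waldspurger's formula in Appendix~\ref{app}.

\begin{proposition}\label{prop:Wald}
\emph{(1)} For a classical weight $k$,
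\[
\mathrm{Per}_k(\sK,\psi)\,\mathrm{Per}_k(\sK,\psi^{-1})=\Omega_k\,m^2\,|\Nm(j^2)|^{k/2}\,\Nm(\fc^2\mathcal D_{\sK/\sF})^{1/2}\,L(f_k/\sK,\psi,k/2+1),
\]
where $\Omega_k$ depends on the datum only through the isomorphism classes of the pairs $(\sK_v,\psi_v)$ for $v\mid M$.

\emph{(2)} If every prime above $p$ splits in $\sK$, then $\Lambda_\psi(\har,P_j^{k_0/2}\one^+)$ is non-zero if and only if $L(f/\sK,\psi,k_0/2+1)$ is non-zero.
\end{proposition}

\subsection{A $p$-adic Gross--Zagier formula}

\begin{proposition}\label{prop:GZ}
If $\p$ is inert in $\sK$, then $\sL(\sK,\psi)(k_0)=0$ and
\[
\sL(\sK,\psi)'(k_0)=\tfrac12\Lambda_\psi\big(\AJ,\ (\tau+\tau')\otimes P_j^{k_0/2}\one^0\big).
\]
\end{proposition}

\begin{proof}
The function $\langle X_\p,j\rangle$ is a constant multiple of $z(x-\tau y)(x-\tau'y)$. So its square is a constant multiple of $\langle X_\p,X_\tau\rangle\langle X_\p,X_{\tau'}\rangle$.

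In Lemma~\ref{lem:AJ} take $h=P_j^{k_0/2}\one^0$, and choose $\lambda$ equal to $\log_{\mathcal L}\langle X_\pb,j\rangle$ on the support of $\one^0$. By \eqref{eq:delta} there is a constant $b$ such that
\[
\delta(P_j)\one^0\equiv\tfrac12(\tilde h_\tau+\tilde h_{\tau'})+\epsilon bh\pmod{\epsilon^2}.
\]
The last term contributes nothing, by \eqref{eq:kill}. Now apply Lemma~\ref{lem:AJ}.
\end{proof}

\subsection{Heegner cycles}\label{ss:Heegner}
Here we are in the definite case. Let $G(\Q)^+$ consist of the elements whose reduced norm has even valuation at $p$. By the theorem of \v Cerednik and Drinfeld \cite{BC91}, the Shimura curve of discriminant $pM^-$ and level $M^+$ is uniformized over $\Q_{p^2}$. It is the quotient by $G(\Q)^+$ of the product of the $p$-adic upper half plane with $G(\A_f^p)/U^p$.

Let $(\sK,\psi,j)$ be a datum with $p$ inert. The point $(\tau,g)$ carries an abelian surface with complex multiplication by $\cO_\fc$. The quasi-endomorphism $j$ determines, linearly, a divisor class on this surface. The $(k_0/2)$-th exterior product of that class gives the Heegner cycle $y(\tau,g,j)$ of \cite[\S8]{IS03}. For $k_0=0$ one takes the point minus the Hodge class.

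Let $f^{\mathrm{rig}}$ be the rigid analytic form whose boundary distribution is $\har$. We use the following known results.

\begin{theorem}\label{thm:Heegner}
\begin{enumerate}
\item The cycles $y(\tau,tg,j)$, for $t\in T(\A_f^p)$, are defined over the ring class field of conductor $\fc$. Its Galois group over $\sK$ permutes them by translating $t$, through the reciprocity map.
\item For $b\in G(\Q)\smallsetminus G(\Q)^+$, we have $\Fr\,y(\tau,g,j)=y(b\tau',bg,bjb^{-1})$.
\item Let $\log_f$ be the Bloch--Kato logarithm of $\mathrm{cl}_f$ evaluated on $f^{\mathrm{rig}}$. With a normalization of the pairing that is independent of the datum,
\[
\log_fy(\tau,g,j)=\AJ(g,\tau\otimes P_j^{k_0/2}).
\]
\end{enumerate}
\end{theorem}

Part (1) is Shimura reciprocity; see \cite[\S5]{BD98} and \cite[\S8]{IS03}. Part (2) is the descent datum in Drinfeld's uniformization of the curve and its universal abelian surface \cite{BC91}. Part (3) is in \cite{BD98,BD07} for $k_0=0$. For $k_0>0$ it is the formula of Iovita--Spie\ss\ \cite{IS03}, as completed by Seveso \cite{Sev14}.

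Although (3) is often stated for maximal orders, its proof is local at $p$ and does not involve $\fc$. It identifies $\mathrm{cl}_f$ with the extension obtained from the Gysin sequence of the curve punctured at the $\Q_{p^2}$-point $(\tau,g)$. It then computes the filtered $(\varphi,N)$-module of this extension from the class of the cycle in the fibre. For every conductor that class is $P_j^{k_0/2}$, because the quasi-endomorphism reduces to $j\in B$ on the special fibre.

Since $\nu(b)=\omega_p$, parts (2) and (3) give
\begin{equation}\label{eq:Frob}
\omega_p\log_f\big(\Fr\,y(\tau,g,j)\big)=\AJ(g,\tau'\otimes P_j^{k_0/2}).
\end{equation}

\subsection{Factorization of $p$-adic $L$-functions}
Write $\varepsilon_{F'}$ for the Dirichlet character of a quadratic field $F'$.

\begin{lemma}\label{lem:reflex}
Let $\eta$ be the character of $F(\sqrt\beta)/F$, of conductor $\mathfrak f$, and put $F'=\Q(\sqrt{D_F\Nm\beta})$. There is a ring class character $\psi$ of $F'$, of conductor $c$ say, such that
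\[
\Ind_F^\Q\eta\cong\Ind_{F'}^\Q\psi,\qquad\psi^2=\varepsilon_F\circ\Nm_{F'/\Q},\qquad c^2|D_{F'}|=|D_F|\,\Nm\mathfrak f .
\]
Moreover, $\varepsilon_{F'}=\varepsilon_F\cdot\eta|_{\A_\Q^\times}$.
\end{lemma}

\begin{proof}
In its standard basis, $W=\Ind_F^\Q\eta$ takes values in the signed permutation matrices, which lie in $\mathrm O(2)$. Its determinant is $\varepsilon_F\cdot\eta|_{\A_\Q^\times}$. This equals $\varepsilon_{F'}$ by the projection formula for Hilbert symbols.

So $G_{F'}$ acts by rotations. It acts on the two isotropic lines by characters $\psi^{\pm1}$, and the other elements of $G_\Q$ exchange these lines. Hence $W=\Ind_{F'}^\Q\psi$. Comparing determinants shows that $\psi$ is trivial on $\A_\Q^\times$.

The diagonal rotations are $\pm1$, and the antidiagonal ones have eigenvalues $\pm\sqrt{-1}$. This gives the formula for $\psi^2$. Finally, both sides of the third identity are the Artin conductor of $W$.
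\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. Let $(F_i,\psi_i)$ be attached to $\chi_i$ by Lemma~\ref{lem:reflex}. By (SH-Hyp), $\chi_1$ and $\chi_2$ agree at every prime dividing $N\cO_F$ other than $\p$. So the pairs $(F_i,\psi_i)$ are locally isomorphic at the primes dividing $M$.

At $p$ there are two cases.
\begin{itemize}
\item If $d=2$, the eigenvalues of $\Fr$ on $\Ind_F^\Q\chi_i$ are $\pm\sqrt{\chi_i(\p)}$. They are $\pm1$ for $i=1$ and $\pm\sqrt{-1}$ for $i=2$.
\item If $d=1$, the eigenvalues are $\chi_i(\p)$ and $\chi_i(\pb)$. Since $p$ is inert in $F_1$, we get
\begin{equation}\label{eq:split}
\chi_1(\pb)=\chi_2(\pb)=\chi_2(\p)=-\omega_p .
\end{equation}
\end{itemize}
In both cases $p$ splits in $F_2$. The sign of $L(\cF,\chi_i,s)=L(f/F_i,\psi_i,s)$ is $-\varepsilon_{F_i}(N)$. It is therefore $-1$ for $i=1$ and $+1$ for $i=2$.

Because the second sign is $+1$, the theorem of Friedberg and Hoffstein \cite[Theorem B]{FH95} applies. It gives infinitely many quadratic characters of $F$ which agree with $\chi_2$ at all primes dividing $N$, and for which the twisted central value of $\cF$ is non-zero. Fix two distinct ones, $\chi_3$ and $\chi_4$.

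For $1\le i\le4$, choose $\beta_i$ to be a unit at $p$, and consider the definite datum
\[
\big(F_i,\ \psi_i,\ j_i=\sqrt{D_F\Nm\beta_i}\big).
\]
For $(a,b)=(1,2)$ and $(3,4)$, consider the Bianchi datum
\[
\big(K_{ab}=F(\sqrt{\beta_a\beta_b}),\ \chi_a\circ\Nm_{K_{ab}/F},\ \sqrt{\beta_a\beta_b}\big),
\]
and let $\sL_{ab}$ be its $p$-adic $L$-function. The first of these has underlying pair $(K,\chi)$. In $K_{34}$, every prime dividing $N$ splits. Write $m_i$ and $m_{ab}$ for the integers $m$ of these six data.

We next normalize the definite functions so that they have rational coefficients. Since $\delta(-1)=\pm1$, Lemma~\ref{lem:sym}(1) gives
\[
\sL(F_i,\psi_i)=\zeta_i\,\sL(F_i,\psi_i^{-1}),\qquad\zeta_i=\pm\psi_i(t_0).
\]
By Lemma~\ref{lem:reflex} and Lemma~\ref{lem:sym}(2), $\zeta_i^2=-\varepsilon_F(M)$, which is independent of $i$. Choose $\mu_i\in\{1,\sqrt{-1},1\pm\sqrt{-1}\}$ with $\mu_i/\bar\mu_i=\zeta_i$. Then $\mu_i\bar\mu_i$ is also independent of $i$. Put
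\begin{equation}\label{eq:G}
\sG_i=\frac{\sL(F_i,\psi_i)}{\mu_i}=\frac{\sL(F_i,\psi_i^{-1})}{\bar\mu_i}
=\sum_t\mathrm{Re}\Big(\frac{\psi_i(t)}{\mu_i}\Big)\,\nu(t)\,\Phi\big(t^pg,\ t_p\,\delta(P_{j_i})\one^0\big).
\end{equation}
The coefficients $\mathrm{Re}(\psi_i(t)/\mu_i)$ are rational, because $\psi_i^4=1$.

\begin{theorem}\label{thm:factor}
There is $\rho\in\Q^\times$ such that
\[
\sL_{12}\,\sG_3\,\sG_4=\rho\,\sL_{34}\,\sG_1\,\sG_2\quad\text{in }R .
\]
\end{theorem}

\begin{proof}
Let $k$ be a classical weight, and put $\mathcal E=(1+\alpha_k^{-d})/(1-\alpha_k^{-d})$. We first compute the Euler factors of Proposition~\ref{prop:interp}.

For the Bianchi data every $\xi_v$ equals $-1$, and $S$ has $2-d$, respectively $3-d$, elements. So the factors of $\sL_{12}$ and $\sL_{34}$ are $\mathcal E^{2-d}$ and $\mathcal E^{3-d}$.

The factor of $\sG_1$ is $1$. For $i\geq2$ we have $\xi_p=-1$ if $d=1$, and $\xi_p=\pm\sqrt{-1}$ if $d=2$. In either case the factor of $\sG_i$ is $\mathcal E$.

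Thus both sides carry the factor $\mathcal E^{4-d}$. Both also carry one Bianchi constant $C(k)$ and two definite ones.

Let $\mathfrak f_i$ be the conductor of $\chi_i$, and put
\[
Z_i=(\Nm\beta_i)^{k/2}(\Nm\mathfrak f_i)^{1/2}L(\cF_k,\chi_i,k/2+1).
\]
For $K_{ab}$, the conductor formula for an induced representation gives $\fc^2\mathcal D_{K_{ab}/F}=\mathfrak f_a\mathfrak f_b$. By Proposition~\ref{prop:Wald}(1) and Lemma~\ref{lem:reflex},
\begin{align*}
\mathrm{Per}_k(K_{ab},\chi_a\circ\Nm_{K_{ab}/F})^2&=\Omega_k\,m_{ab}^2\,Z_aZ_b,\\
\mathrm{Per}_k(F_i,\psi_i)\,\mathrm{Per}_k(F_i,\psi_i^{-1})&=\Omega_k'\,|D_F|^{(k+1)/2}m_i^2\,Z_i .
\end{align*}
The constants $\Omega_k$ and $\Omega'_k$ do not depend on $(a,b)$ or $i$, since the four characters agree at the primes dividing $M$. As $\mu_i\bar\mu_i$ is independent of $i$, we conclude that
\[
(\sL_{12}\sG_3\sG_4)^2=\Big(\frac{m_{12}m_3m_4}{m_{34}m_1m_2}\Big)^2(\sL_{34}\sG_1\sG_2)^2
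\]
at every classical weight. These weights are Zariski dense, so the identity holds in $R$. Since $R$ is a domain, we may take square roots.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the leading term at $k_0$ of each factor in Theorem~\ref{thm:factor}.

\emph{The factors with $p$ split.} By \eqref{eq:har}, $\har$ takes values in $\Q(f)$ on products of elements of $V_{k_0}$ with $\Q$-valued locally constant functions on $\PP^1(\sF_p)$. In view of \eqref{eq:G}, it follows that
\[
\sL_{34}(k_0),\ \sG_2(k_0),\ \sG_3(k_0),\ \sG_4(k_0)\in\Q(f).
\]
No $\xi_v$ equals $1$. So by Propositions~\ref{prop:interp} and \ref{prop:Wald}(2), and by the choice of $\chi_3$ and $\chi_4$, the values $\sL_{34}(k_0)$, $\sG_3(k_0)$ and $\sG_4(k_0)$ are non-zero. For the same reason, $\sG_2(k_0)\neq0$ if and only if $L(\cF,\chi_2,k_0/2+1)\ne0$.

\emph{The factor $\sL_{12}$.} The $W_M$-eigenvalue of $\cF$ is $\varepsilon_F(M)$. Indeed, let $q^n$ divide $M$ exactly. If $q$ splits in $F$, it contributes two equal signs. If $q$ is inert, it contributes the product of the local root numbers of $f$ and of its unramified quadratic twist, which is $(-1)^n$.

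By Lemmas~\ref{lem:sym}(2) and \ref{lem:reflex}, the sign in Lemma~\ref{lem:sym}(1) for $(K,\chi)$ is therefore
\[
-\varepsilon_F(M)\chi_1(M\cO_F)=-\varepsilon_{F_1}(M)=+1 .
\]
Since $u$ fixes $P_j$ and $\one^0$, the points $\tau$ and $\tau'$ contribute equally in Proposition~\ref{prop:GZ}. When $d=1$, replacing $\one^0$ by $\one^+$ introduces the factor $1-\xi_\pb^{-1}=2$, by \eqref{eq:split}. Hence
\[
\sL_{12}(k_0)=0,\qquad\sL_{12}'(k_0)=\tfrac2d\,\SH(\chi).
\]

\emph{The factor $\sG_1$.} Choose representatives $t$ with $t_p=1$, and put
\[
y=\sum_t\mathrm{Re}(\psi_1(t)/\mu_1)\,y(\tau,tg,j_1),\qquad z=y+\omega_p\Fr\,y .
\]
Proposition~\ref{prop:GZ}, Theorem~\ref{thm:Heegner}(3) and \eqref{eq:Frob} give
\[
\sG_1(k_0)=0,\qquad\sG_1'(k_0)=\tfrac12\log_fz .
\]
The inert prime $p$ splits completely in the ring class field over $F_1$. So $\Fr^2y=y$ and $\Fr\,z=\omega_pz$.

By Theorem~\ref{thm:Heegner}(1), $y$ is a sum of eigenvectors for $G_{F_1}$ with characters $\psi_1^{\pm1}$. After extending scalars, the $G_\Q$-module it generates is thus a subquotient of
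\[
\Ind_{F_1}^\Q\psi_1\oplus\Ind_{F_1}^\Q\psi_1^{-1}\cong(\Ind_F^\Q\chi_1)^{\oplus2}.
\]
Hence $G_F$ acts on that module through $\chi_1$ and $\bar\chi_1$ only. We define $\cY$ as follows.
\begin{itemize}
\item If $d=1$, then $\Fr$ acts on the two eigenspaces by $\omega_p$ and $-\omega_p$, by \eqref{eq:split}. So $z$ lies in the $\chi_1$-eigenspace, and we put $\cY=z$.
\item If $d=2$ and $\chi_1=\bar\chi_1$, put $\cY=z/2$.
\item If $d=2$ and $\chi_1\ne\bar\chi_1$, let $\cY$ be the $\chi_1$-component of $z$. Since $\Fr$ exchanges the two eigenspaces, $z=\cY+\omega_p\Fr\,\cY$.
\end{itemize}
In each case $\cY$ has rational coefficients, $G_F$ acts on it through $\chi_1$, and $\Log\cY=\log_fz$. By Galois descent for Chow groups with rational coefficients, $\cY$ is defined over $F(\sqrt{\beta_1})$. Its construction does not involve $K$.

Differentiating Theorem~\ref{thm:factor} at $k_0$ now gives $\SH(\chi)=s_\chi\Log\cY$, with
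\[
s_\chi=\frac{d\rho}4\cdot\frac{\sL_{34}(k_0)\,\sG_2(k_0)}{\sG_3(k_0)\,\sG_4(k_0)}\in\Q(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Selmer}]
We have $F(\sqrt{\beta_1})\subset H_\chi$ and $\chi_1|_{G_K}=\chi$. Also $\mathrm{cl}_f$ takes values in the Selmer group \cite{IS03,Sev12}. This gives the first assertion.

The cited conjectures are equalities, in the tangent line at one embedding of $F_\p$, with a class having coefficients in $L$. If $\SH(\chi)=0$, take the zero class. Otherwise $\mathrm{cl}_f(\cY)$ has non-zero logarithm at some embedding, and a multiple of it has the required image. If $d=2$ and $\chi_1=\bar\chi_1$, the two terms of $\Log\cY$ are equal, so either embedding can be used.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Let $\log_E$ be the composite of $\log_{\mathcal L}$ with the inverse of Tate's uniformization. It is injective on $E(K_\p)\otimes\Q$, and $\log_E(\Fr P)=\omega_p\Fr(\log_EP)$. By the definition of $P_\chi$, the value $\SH(\chi)$ is a non-zero rational multiple of $\sum_{i<d}\omega_p^i\log_E(\Fr^iP_\chi)$.

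Let $\pi$ be a quotient map from the Jacobian of the Shimura curve to $E$. Then $\log_f$ is a non-zero rational multiple of $\log_E\circ\pi$ \cite{BD98,BD07}. The asserted equalities of points follow, with $Q$ a non-zero rational multiple of $s_\chi\pi(\cY)$. The point in question is non-zero exactly when $s_\chi\pi(z)$ is.

Assume $\chi_1\neq\bar\chi_1$, which is automatic if $d=1$. Then $\Ind_F^\Q\chi_1$ is irreducible, so $\psi_1\neq\psi_1^{-1}$. Put
\[
y^\pm=\sum_t\psi_1(t)^{\pm1}\,\pi\, y(\tau,tg,j_1)\in E(\overline\Q)\otimes\Q(\sqrt{-1}).
\]
The proof of Lemma~\ref{lem:sym}(1) matches the two sums term by term. By \eqref{eq:Frob} and the injectivity of $\log_E$, it therefore gives $y^+=\zeta_1\omega_p\Fr\,y^-$. It follows that
\[
\pi(z)=y^+/\mu_1+y^-/\bar\mu_1 .
\]
The two summands lie in different eigenspaces for $G_{F_1}$, so $\pi(z)\ne0$ if and only if $y^+\neq0$. By the Gross--Zagier formula \cite[\S1.2]{CST14}, this holds if and only if $L'(E/F_1,\psi_1,1)\ne0$. Finally,
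\[
L'(E/K,\chi,1)=L'(E/F_1,\psi_1,1)\,L(E/F,\chi_2,1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

The following parts of the conjectures are not proved here.

(1) \emph{Characters of order greater than two.} These cannot be reached by Heegner cycles on Shimura curves over $\Q$. To see this, note that (SH-Hyp) forces $K/\Q$ to be non-Galois. If $p$ splits in $F$, the primes $\p$ and $\pb$ behave differently in $K$. If $p$ is inert, a Galois $K$ would be cyclic, and a cyclic quartic field has no imaginary quadratic subfield.

If $\chi^2\ne1$, then $\Ind_K^F\chi$ is irreducible, and its determinant is not invariant under $\mathrm{Gal}(F/\Q)$. So $\Ind_K^\Q\chi$ is irreducible of dimension four. Heegner cycles generate only representations whose constituents have dimension at most two, so their $\chi$-components vanish.

(2) \emph{Quadratic characters failing} (Heeg-Hyp$_\chi$). For example, let $p$ be inert in $F$ and $\varepsilon_{F_1}(M)=+1$. Then $\sL_{12}$ vanishes identically by Lemma~\ref{lem:sym}, and it says nothing about $\SH(\chi)$.

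(3) \emph{The individual embeddings at an inert prime.} The base-change family moves in parallel weight, so its derivative computes only the sum over the two embeddings. That is the quantity considered in \cite{Ven21}. For an elliptic curve it determines $(1+\omega_p\Fr)P_\chi$, but not $P_\chi$ itself.

\appendix
\section{A central $L$-value formula}\label{app}

We prove Proposition~\ref{prop:Wald}. Let $k$ be a classical weight, or let $k=k_0$ in the situation of part (2). In the latter case, \eqref{eq:har} expresses the quantity in question as the period $\mathrm{Per}_{k_0}$ of $\phi_{k_0}$, formed with an embedding that is also optimal for the Iwahori level at $p$. Since $\phi_k$ is real, $\mathrm{Per}_k(\sK,\psi^{-1})$ is the complex conjugate of $\mathrm{Per}_k(\sK,\psi)$.

\subsection{Passage to an automorphic period}
Let $\Pi_k$ be the automorphic representation of $G(\A)$ attached to $\phi_k$. Fix $j_0\in B_\infty$ of trace zero, with $j_0^2=-1$ in the definite case and $j_0=\mathrm{diag}(1,-1)$ in the Bianchi case. Choose $g_\infty$ so that $j$ is a multiple of $g_\infty j_0g_\infty^{-1}$. Then
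\[
P_j=\pm|\Nm(j^2)|^{1/2}g_\infty P_{j_0}.
\]

In the definite case put $\varphi(x)=\phi_k(x_f,x_\infty P_{j_0}^{k/2})$.

In the Bianchi case, $\phi_k(D\otimes x_f,P)=\int_D\langle\omega(x_f),P\rangle$ for a closed, rapidly decreasing, vector-valued one-form $\omega$ on hyperbolic $3$-space. Let $e$ be the unit tangent vector to the geodesic $(0,\infty)$ at the base point. Let $\varphi(x)$ be the value of $\langle\omega(x_f),x_\infty P_{j_0}^{k/2}\rangle$ on $x_\infty e$. The form $\langle\omega(tg),P_j^{k/2}\rangle$ is closed and $\gamma$-invariant. So its integral over $D$ equals its integral over one period of the axis of $\gamma$.

In both cases $\varphi\in\Pi_k$ is independent of the datum. It is new at the finite places, and it is fixed by the maximal compact subgroup of the centralizer of $j_0$. We obtain
\begin{equation}\label{eq:period}
\mathrm{Per}_k(\sK,\psi)=\pm m\,|\Nm(j^2)|^{k/4}\int_{T(\sF)\backslash T(\A)}\psi(t)\varphi(tg_\infty g)\,d^0t .
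\end{equation}
Here $d^0t$ gives volume one to $U_T$. At infinity it is transported by $g_\infty$ from a fixed measure on the centralizer of $j_0$.

\subsection{Waldspurger's formula}
Let $\eta$ be the character of $\sK/\sF$, and put $\varphi'=g_\infty g\varphi$. Let $dt=\prod dt_v$ be the standard measure, of total volume $2L(1,\eta)$. Waldspurger's formula \cite{Wal85}, \cite[\S2]{CST14} reads
\[
\Big|\int\psi\varphi'\,dt\Big|^2=c(\varphi)\,L(\tfrac12,\Pi_k,\psi)\prod_vb_v .
\]
Here $c(\varphi)>0$ is independent of the datum, and
\[
b_v=\frac{L(1,\eta_v)L(1,\Pi_{k,v},\mathrm{ad})}{\zeta_v(2)L(\frac12,\Pi_{k,v},\psi_v)}\int_{T(\sF_v)}\frac{(t\varphi'_v,\varphi'_v)}{(\varphi'_v,\varphi'_v)}\,\psi_v(t)\,dt_v .
\]

Let $v$ be finite and prime to the level. Let $\mathfrak d$ be the different of $\sF$, and write $\mathcal D=\mathcal D_{\sK/\sF}$. Put $l_v=L(1,\eta_v)$ if $v\mid\fc$, and $l_v=1$ otherwise. By \cite[\S3]{CST14},
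\[
b_v=|\mathcal D\mathfrak d|_v^{1/2}\,l_v^2\,|\fc|_v,\qquad\mathrm{vol}(U_{T,v})=|\mathcal D\mathfrak d|_v^{1/2}\,l_v\,|\fc|_v .
\]
Thus $b_v/\mathrm{vol}(U_{T,v})^2=|\fc^2\mathcal D\mathfrak d|_v^{-1/2}$.

If $v$ divides the level, then $\varphi'_v$ is the Gross--Prasad test vector. So $b_v$ is non-zero and depends on the datum only through $(\sK_v,\psi_v)$ \cite[\S3]{CST14}. The same is true of $\mathrm{vol}(U_{T,v})$.

The factor $b_\infty$ and the archimedean $L$-factor are independent of the datum. In the definite case $b_\infty\ne0$, because $\varphi'_\infty$ is fixed by the compact torus. In the Bianchi case, $b_\infty$ is a non-zero multiple of the squared absolute value of the central Mellin transform of the Whittaker function of $\varphi_\infty$. This transform is the archimedean factor in the expression of the central $L$-value as a modular symbol. It is a non-zero multiple of $\Gamma(k/2+1)^2$ \cite{Hid94,Wil17}.

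Passing from $dt$ to $d^0t$ and substituting in \eqref{eq:period} proves both parts of Proposition~\ref{prop:Wald}.\qed

\begin{thebibliography}{BSW21}

\bibitem[BC91]{BC91} J.-F. Boutot and H. Carayol, Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld, \emph{Ast\'erisque} 196--197 (1991), 45--158.

\bibitem[BD98]{BD98} M. Bertolini and H. Darmon, Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformization, \emph{Invent. Math.} 131 (1998), 453--491.

\bibitem[BD07]{BD07} M. Bertolini and H. Darmon, Hida families and rational points on elliptic curves, \emph{Invent. Math.} 168 (2007), 371--431.

\bibitem[BD09]{BD09} M. Bertolini and H. Darmon, The rationality of Stark--Heegner points over genus fields of real quadratic fields, \emph{Ann. of Math.} 170 (2009), 343--370.

\bibitem[BDI10]{BDI10} M. Bertolini, H. Darmon and A. Iovita, Families of automorphic forms on definite quaternion algebras and Teitelbaum's conjecture, \emph{Ast\'erisque} 331 (2010), 29--64.

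\bibitem[BM25]{BM25} A. J. Barrios and C. P. Mok, On the Birch and Swinnerton-Dyer formula modulo squares for certain quadratic twists of elliptic curves, arXiv:2510.00926.

\bibitem[BSW21]{BSW21} D. Barrera Salazar and C. Williams, Families of Bianchi modular symbols: critical base-change $p$-adic $L$-functions and $p$-adic Artin formalism, \emph{Selecta Math.} 27 (2021), no.~82.

\bibitem[Col97]{Col97} R. Coleman, $p$-adic Banach spaces and families of modular forms, \emph{Invent. Math.} 127 (1997), 417--479.

\bibitem[CST14]{CST14} L. Cai, J. Shu and Y. Tian, Explicit Gross--Zagier and Waldspurger formulae, \emph{Algebra Number Theory} 8 (2014), 2523--2572.

\bibitem[Dar01]{Dar01} H. Darmon, Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications, \emph{Ann. of Math.} 154 (2001), 589--639.

\bibitem[FH95]{FH95} S. Friedberg and J. Hoffstein, Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$, \emph{Ann. of Math.} 142 (1995), 385--423.

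\bibitem[GR22]{GR22} L. Gehrmann and G. Rosso, Big principal series, $p$-adic families and $\mathcal L$-invariants, \emph{Compos. Math.} 158 (2022), 409--436.

\bibitem[Han17]{Han17} D. Hansen, Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality, \emph{J. Reine Angew. Math.} 730 (2017), 1--64.

\bibitem[Hid94]{Hid94} H. Hida, On the critical values of $L$-functions of $\mathrm{GL}(2)$ and $\mathrm{GL}(2)\times\mathrm{GL}(2)$, \emph{Duke Math. J.} 74 (1994).

\bibitem[HM22]{HM22} V. Hern\'andez and S. Molina, Plectic points and Hida--Rankin $p$-adic $L$-functions, arXiv:2202.12573.

\bibitem[IS03]{IS03} A. Iovita and M. Spie\ss, Derivatives of $p$-adic $L$-functions, Heegner cycles and monodromy modules attached to modular forms, \emph{Invent. Math.} 154 (2003), 333--384.

\bibitem[Mok18]{Mok18} C. P. Mok, On a theorem of Bertolini--Darmon about rationality of Stark--Heegner points over genus fields of real quadratic fields, arXiv:1801.09285.

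\bibitem[Sev12]{Sev12} M. A. Seveso, $p$-adic $L$-functions and the rationality of Darmon cycles, \emph{Canad. J. Math.} 64 (2012), 1122--1181.

\bibitem[Sev14]{Sev14} M. A. Seveso, Heegner cycles and derivatives of $p$-adic $L$-functions, \emph{J. Reine Angew. Math.} 686 (2014), 111--148.

\bibitem[Tri06]{Tri06} M. Trifkovi\'c, Stark--Heegner points on elliptic curves defined over imaginary quadratic fields, \emph{Duke Math. J.} 135 (2006), 415--453.

\bibitem[Ven21]{Ven21} G. Venkat, The rationality of Stark--Heegner cycles attached to Bianchi modular forms -- The base-change scenario, arXiv:2112.07402.

\bibitem[VW21]{VW21} G. Venkat and C. Williams, Stark--Heegner cycles attached to Bianchi modular forms, \emph{J. Lond. Math. Soc.} 104 (2021), 394--422.

\bibitem[Wal85]{Wal85} J.-L. Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie, \emph{Compos. Math.} 54 (1985), 173--242.

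\bibitem[Wil17]{Wil17} C. Williams, $P$-adic $L$-functions of Bianchi modular forms, \emph{Proc. Lond. Math. Soc.} 114 (2017), 614--656.

\end{thebibliography}
\end{document}
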